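\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\setlist[enumerate]{label=(\roman*)}

\title{On the weak approximation in polynomial time of\\
degenerate stochastic differential equations\\
with polynomially growing derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
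Jentzen, Kuckuck, M\"uller-Gronbach, and Yaroslavtseva have studied additive
noise driven stochastic differential equations (SDEs) whose drift has
polynomially growing derivatives and satisfies a Lyapunov condition. They found
that the solution is logarithmically H\"older continuous in the initial value,
but in general not H\"older continuous. Numerical errors can thus be amplified
exponentially, and one may ask whether such equations can be solved in
polynomial time at all. We prove that they can, in the weak sense, if the
coefficients are analytic or of Gevrey class. More generally, one algorithm
samples the solution of every SDE with polynomially growing Gevrey coefficients
and a finite moment, at a cost which is polynomial in the dimension, the time
horizon, the bounds on the coefficients and on the moment, and the reciprocal
accuracy. The noise may be multiplicative and arbitrarily degenerate, and neither
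monotonicity nor exponential integrability is required. The result fails if the
$k$-th derivatives may grow faster than every power of $k!$.
\end{abstract}

\tableofcontents

\section{Introduction}

The dependence of the solution of a stochastic differential equation (SDE) on its
initial value governs the propagation of numerical errors, and this dependence
can be very poor. Hairer et al.~\cite{HHJ} found an SDE with smooth bounded
coefficients whose solution is not H\"older continuous in the initial value and
for which the Euler scheme has no polynomial rate of convergence. Lower bounds
for arbitrary methods followed, both for pathwise approximation~\cite{JMY} and
for the computation of expectations~\cite{MYq}. These constructions use
derivatives which grow much faster than those met in applications. For this reason
Jentzen, Kuckuck, M\"uller-Gronbach, and Yaroslavtseva~\cite{JKMY} turned to
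additive noise and drifts with polynomially growing derivatives. Under a Lyapunov
condition they obtained the modulus of continuity $\abs{\ln h}^{-q}$ for every
$q$, and in~\cite{JKMY2} they showed that H\"older continuity can fail in this
class (cf.\ also~\cite{MYn}). A logarithmic modulus does not turn local errors of
polynomial size into a polynomial rate. So the computational question behind this
line of work remains: can SDEs with polynomially growing derivatives be solved in
polynomial time?

The positive results in the literature need additional structure, such as global
monotonicity (cf., e.g., \cite{HJK,Johnston}), exponential integrability of the
local Lipschitz constant~\cite{HJ}, ellipticity~\cite{DGL}, or a uniform
H\"ormander or finite generation condition~\cite{BT,Kusuoka}; see~\cite{DFJS} for a
recent discussion. Without such structure one localizes to a ball, as
in~\cite{MT}, and applies Gronwall's inequality. This produces a factor which is
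exponential in the Lipschitz constant and in the time horizon, and which
polynomial moments cannot compensate. The factor disappears if the derivatives of
the semigroup decay~\cite{CDO}, but it is an obstacle in general, even for bounded
coefficients. For ordinary differential equations (ODEs) with polynomial
right-hand side it can be overcome by exponentially accurate
steps~\cite{PG}. This device is not available for SDEs, since polynomially many
values of a Brownian motion determine its iterated integrals only to polynomial
accuracy. Our main result, Theorem~\ref{thm:intro} below, removes the exponential
factor without any structural hypothesis.

By an \emph{operation} we mean an arithmetic operation or a comparison of real
numbers, an evaluation of an elementary function, the generation of a uniform or
normal random number, or an evaluation of one of $\mu,\sigma_j,\sigma_j'$ at a
point. Vectors carry the Euclidean norm and derivatives the induced operator norm.

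\begin{theorem}\label{thm:intro}
Let $\alpha\in[1,\infty)$, $\kappa\in[0,\infty)$, $p\in(0,\infty)$. Then there
exist $c\in(0,\infty)$ and a randomized algorithm with the following property.
Let $d,m\in\N$, $M,T\in[1,\infty)$, $\eps\in(0,1]$, $x\in\R^d$, let
$\mu,\sigma_1,\dots,\sigma_m\in C^\infty(\R^d,\R^d)$ satisfy for all
$F\in\{\mu,\sigma_1,\dots,\sigma_m\}$, $k\in\N_0$, $y\in\R^d$ that
\begin{equation}\label{eq:growth}
 \norm{F^{(k)}(y)}\le\bigl[M(1+\norm y)^\kappa\bigr]^{k+1}(k!)^\alpha,
\end{equation}
let $W$ be an $m$-dimensional Brownian motion, let $X$ solve
\[
 \diff X(t)=\mu(X(t))\,\diff t+\sum_{j=1}^m\sigma_j(X(t))\,\diff W_j(t),
 \qquad X(0)=x,
\]
on $[0,T]$, and assume that $\EE[\sup_{t\in[0,T]}\norm{X(t)}^p]\le M$. Then the
algorithm, started with the input $(d,m,M,T,\eps,x)$,
\begin{enumerate}
\item stops after at most $(d+m+M+T+\eps^{-1})^c$ operations and
\item returns a random vector $\mc X$ such that
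\[
 \bigl\lvert\EE[f(\mc X)]-\EE[f(X(T))]\bigr\rvert\le\eps
\]
for every $f\colon\R^d\to[-1,1]$ with Lipschitz constant at most $1$.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{thm:intro} from Theorem~\ref{thm:main} in
Subsection~\ref{ss:main} below. An average over $\lceil\eps^{-2}\rceil$ runs
computes $\EE[f(X(T))]$ with root mean square error $2\eps$, again in polynomial
time. Condition~\eqref{eq:growth} holds with $\alpha=1$ for polynomials and for
all functions with a holomorphic extension of polynomial growth to a strip. Under
the hypotheses of~\cite{JKMY} all moments are finite~\cite[Section~6]{JKMY}, so
every equation of that class which satisfies~\eqref{eq:growth} is covered.
Moreover, $c$ does not depend on the dimension. For example, Galerkin truncations
of the three-dimensional Navier--Stokes equations with additive noise on any set
of modes can be sampled at a cost which is polynomial in the number of modes and
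in $T$, uniformly over viscosities in $[0,1]$. To our knowledge the theorem is new
even for bounded analytic coefficients.

The smoothness hypothesis is essentially the right one: by
Proposition~\ref{prop:lower}, $(k!)^\alpha$ cannot be replaced by any sequence
which grows faster than every power of $k!$. On the other hand, our exponent $c$
is large and we have not tried to optimize it. The algorithm solves the
Wong--Zakai ODE~\cite{WZ} on a random grid which is independent of $W$ and of the
coefficients. We do not know whether an equidistant grid would do as well.

Let us outline the proof. The usual telescoping argument expands the transition
semigroup in a Taylor series, and it fails here because the derivatives of the
semigroup may be exponentially large. We differentiate the semigroup only against
exponentially small errors. The remaining error of a Wong--Zakai step is a
combination of Lie brackets of the coefficients, and we compensate it by a small
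change of the noise at other times. This requires that the brackets lie in a
polynomial multiple of the ellipsoid defined by the Malliavin matrix. Norris'
lemma~\cite{Norris} gives bounds of this kind with the loss of a power, which is
too much, since the axes of the ellipsoid may be exponentially short. We use three
other arguments.
\begin{enumerate}
\item Whenever the ellipsoid of the \emph{past} misses a bracket, its volume soon
grows by a fixed factor with polynomial probability. The volume has only an
exponential range. Hence the past compensates all steps except polynomially many
on average, however small the step size is.
\item The exceptional steps are compensated by the \emph{future}. This needs an
estimate at every initial value. We prepend a Brownian path of duration
$\lambda^2$ and use that a positive polynomial $q$ satisfies
$\ln q(0)\le\EE[\ln q(\lambda)]$ for Cauchy distributed $\lambda$. Applied to the
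Malliavin determinant, this transfers (i) from most times to time zero. The outcome
is a H\"older estimate for the semigroup in the initial value
(Proposition~\ref{prop:holder}).
\item The compensating shift is a bounded rational function of the noise. Its
variation is controlled by its degree, so we can integrate by parts without
estimating second Malliavin derivatives.
\end{enumerate}
Compensation by shifts of the noise goes back to Malliavin and
Bismut~\cite{Bismut}. The volume count in (i) is a variant of the elliptical
potential argument (cf., e.g.,~\cite{APS}), and (iii) adapts Kane's estimate of the
Gaussian surface area of polynomial threshold functions~\cite{Kane}. The role of
Gevrey classes in deterministic polynomial time computation is known
from~\cite{KMRZ}.

Section~\ref{s:poly} collects facts on polynomials. Section~\ref{s:ode} treats ODEs
driven by piecewise linear Gaussian paths and shows how perturbations are
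compensated. Section~\ref{s:mall} contains the estimates for Malliavin matrices,
and Section~\ref{s:reg} turns them into bounds for a single step.
Section~\ref{s:gev} deals with ODEs with Gevrey coefficients and with the lower
bound. The main results are proved in Section~\ref{s:main}.

\section{Elementary estimates for polynomials}\label{s:poly}

This section provides two coefficient bounds in one variable
(Lemma~\ref{lem:poly}) and an integration by parts estimate which does not depend
on the number of Gaussian variables (Lemma~\ref{lem:ibp}). Up to the end of
Section~\ref{s:reg}, $C$ denotes absolute constants which may change from line to
line. For a positive definite matrix $\Gamma$ we write
$\norm v_\Gamma=(v^\top\Gamma^{-1}v)^{1/2}$, and we put $v^{\otimes2}=vv^\top$.

\subsection{Coefficient bounds for polynomials in one variable}

\begin{lemma}\label{lem:poly}
Let $D\in\N$ and let $q(\lambda)=\sum_{i=0}^Dq_i\lambda^i$ be a real polynomial.
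\begin{enumerate}
\item If $\{\lambda\in[0,1]\colon\abs{q(\lambda)}\ge1\}$ has measure less than
$(2D)^{-2}$, then $\abs{q_i}\le2(2D^2)^i$ for all $i$.
\item Let $q>0$ on $\R$, let $\varrho>0$, and let $\lambda$ have the Cauchy density
$\varrho/(\pi(\varrho^2+\lambda^2))$. Then $\EE[\ln q(\lambda)]\ge\ln q(0)$. If
$\EE[\ln q(\lambda)]<\ln q(0)+\frac13$, then $\abs{q_i}\le(D/\varrho)^iq(0)$ for
all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Markov's inequality for polynomials states that
$\max\abs{q'}\le2D^2\max\abs q$ on $[0,1]$. Hence $\abs q\ge\frac12\max\abs q$ on
an interval of length $(2D)^{-2}$. In (i) we therefore have $\max\abs q<2$, and
repeated use of Markov's inequality bounds the coefficients.

For $\zeta\in\mathbb C$ the Poisson formula for the half-plane gives
$\EE[\ln\abs{\lambda-\zeta}]=\frac12\ln((\operatorname{Re}\zeta)^2+
(\abs{\operatorname{Im}\zeta}+\varrho)^2)$. Summing over the roots of $q$ we get
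\[
 \EE[\ln q(\lambda)]-\ln q(0)\ge\tfrac12\sum\nolimits_\zeta
 \ln(1+\varrho^2\abs\zeta^{-2})\ge0 .
\]
If the left side is less than $\frac13<\frac12\ln2$, then all roots satisfy
$\abs\zeta>\varrho$. Expanding $q(\lambda)=q(0)\prod_\zeta(1-\lambda/\zeta)$
proves (ii).
\end{proof}

\subsection{Gaussian integration by parts for rational vector fields}

\begin{lemma}\label{lem:ibp}
Let $\eta>0$, $\Theta\ge0$, $D\in\N$, let $z$ be a standard normal vector in
$\R^n$, and let $A\colon\R^n\to\R^{d\times n}$, $v\colon\R^n\to\R^d$,
$q_1,q_2\colon\R^n\to\R$ be polynomials of degree at most $D$. Put
$G=\{q_1>0,q_2>0\}$, $\Gamma=\eta^2I+AA^\top$, $u=\1_GA^\top\Gamma^{-1}v$, and
assume that $\norm v_\Gamma\le\Theta$ on $G$. Then
\begin{enumerate}
\item $\norm u\le\Theta$ and $\norm{Au-\1_Gv}\le\eta\Theta$, and
\item $\abs{\EE[\langle\nabla\varphi(z),u(z)\rangle]}\le CdD\Theta$ for all
$\varphi\in C^1(\R^n,[-1,1])$ with $\EE[\norm{\nabla\varphi(z)}]<\infty$.
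\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
On $G$ we have $\norm u^2+\eta^2\norm{\Gamma^{-1}v}^2=\norm v_\Gamma^2$ and
$Au-v=-\eta^2\Gamma^{-1}v$. This proves (i). Let $z'$ be an independent copy of $z$
and put
\[
 z_\vartheta=z\cos\vartheta+z'\sin\vartheta,\qquad
 z'_\vartheta=\tfrac{\diff}{\diff\vartheta}z_\vartheta,\qquad
 \psi(\vartheta)=\norm{u(z_\vartheta)}\sgn\langle u(z_\vartheta),z'_\vartheta\rangle .
\]
The pair $(z_\vartheta,z'_\vartheta)$ has the law of $(z,z')$, and
$\EE[\norm y\sgn\langle y,z'\rangle\,z']=\sqrt{2/\pi}\,y$ for all $y\in\R^n$.
Consequently,
\[
 \EE[\langle\nabla\varphi(z),u(z)\rangle]=\frac{\sqrt{\pi/2}}{2\pi}\,
 \EE\biggl[\int_0^{2\pi}\psi(\vartheta)\,
 \tfrac{\diff}{\diff\vartheta}\varphi(z_\vartheta)\,\diff\vartheta\biggr].
\]
Fix $z,z'$ and let $\tilde u=A^\top\Gamma^{-1}v$. By Cramer's rule each of
$q_1(z_\vartheta)$, $q_2(z_\vartheta)$,
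$\langle\tilde u(z_\vartheta),z'_\vartheta\rangle$, and
$\frac{\diff}{\diff\vartheta}\norm{\tilde u(z_\vartheta)}^2$ is a trigonometric
polynomial of degree at most $CdD$ divided by a positive function. So each of them
vanishes identically or has at most $CdD$ zeros. Thus $[0,2\pi]$ splits into at
most $CdD$ intervals in whose interior $\psi$ is monotone. Since
$\abs\psi\le\Theta$, the second mean value theorem bounds the integral over each
interval by $4\Theta$. This proves (ii).
\end{proof}

\section{ODEs driven by Gaussian polygons}\label{s:ode}

After fixing notation in Subsection~\ref{ss:sig}, we prove moment bounds which do
not depend on the mesh (Lemma~\ref{lem:mom}). Together with Lemma~\ref{lem:ibp}
they yield Lemma~\ref{lem:absorb}, which bounds the effect of a perturbation of the
driving path on the law of the solution. In Sections~\ref{s:ode}--\ref{s:reg} we
fix $d,m,L\in\N$ and $\eta$ with
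\[
 L\ge C_0(d+m)^2,\qquad\eta=e^{-L},
\]
where $C_0$ is a sufficiently large absolute constant.

\subsection{Signatures and Malliavin matrices}\label{ss:sig}

We use words in the letters $e_0,\dots,e_m$. The \emph{length} $\ell(w)$ of a word
is the number of its letters, and its \emph{weight} $\abs w$ is the same number
with $e_0$ counted twice. There are at most $(m+1)^j$ words of weight $j$. Let
$\mc I$ be the set of words which end in one of $e_1,\dots,e_m$. Formal series
$a=\sum_wa_ww$ are multiplied by concatenation, with the empty word $\emptyset$ as
unit $1$. With $a^{(j)}$ denoting the part of weight $j$ we put
\[
 \delta_\lambda a=\sum\nolimits_j\lambda^ja^{(j)},\qquad
 \abs a_r=\Bigl(\sum\nolimits_wr^{-2\abs w}a_w^2\Bigr)^{1/2},\qquad
 [a]_r=\sum\nolimits_j\abs{a^{(j)}}_r .
\]
Since $\abs{a^{(i)}b^{(j)}}_r=\abs{a^{(i)}}_r\abs{b^{(j)}}_r$, we have for
$0<\rho\le r/2$
\begin{equation}\label{eq:norms}
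 \abs a_r\le[a]_r,\qquad[ab]_r\le[a]_r[b]_r,\qquad
 [a-a_\emptyset]_r\le2(\rho/r)\abs a_\rho .
\end{equation}

All paths $\omega=(\omega_0,\dots,\omega_m)$ below satisfy $\omega_0(t)=t$. The
\emph{signature} of $\omega$ solves $\diff S_t=\sum_iS_te_i\,\diff\omega_i(t)$,
$S_0=1$, in the Stratonovich sense if $\omega$ is the Brownian path $(t,W(t))$. We
use the following standard facts (see, e.g.,~\cite{FV}). The signature of a
concatenation is the product of the signatures. The dilated path
$(t,\lambda\omega_1(t/\lambda^2),\dots,\lambda\omega_m(t/\lambda^2))$ has the
signature $\delta_\lambda S$. For signatures $a$, the product $a_va_w$ is a
universal linear combination of the coefficients of weight $\abs v+\abs w$ (shuffle
identity). If $W$ is replaced by its linear interpolation on equidistant partitions
with mesh tending to zero, then the coefficients of $S$, and the solutions of
equations whose vector fields are bounded with all derivatives, converge in
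probability and locally uniformly in time to their Stratonovich counterparts
(Wong--Zakai theorem).

A \emph{bracket map} is a map $\Pi(b)=\sum_wb_w\Pi(w)\in\R^d$, defined on the
series supported on $\mc I$, such that $\Pi(w)=0$ for $\ell(w)>L$. It is
\emph{normalized} if $\norm{\Pi(w)}\le1$ for all $w$. For every series $a$, the
formula $\Pi^a(b)=\Pi(ab)$ defines another bracket map. We put
\begin{equation}\label{eq:chi}
 \chi(\Pi,\Gamma,r)=\sum_{w\in\mc I}r^{2\abs w}\norm{\Pi(w)}_\Gamma^2,
 \qquad\text{so that}\qquad
 \norm{\Pi(b)}_\Gamma\le\chi(\Pi,\Gamma,r)^{1/2}\abs b_r .
\end{equation}
Given a path and a finite family $\mc J$ of non-overlapping time intervals, the
(regularized) \emph{Malliavin matrix} is
\begin{equation}\label{eq:Gamma}
 \Gamma(\Pi,\mc J)=\eta^2I+\sum_{\Delta\in\mc J}\sum_{j=1}^m
 \frac1{\abs\Delta}\biggl(\int_\Delta\Pi(S_se_j)\,\diff s\biggr)^{\!\otimes2}.
\end{equation}
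By the Cauchy--Schwarz inequality it increases if the intervals are subdivided, and
each summand is at most $\int_\Delta\Pi(S_se_j)^{\otimes2}\,\diff s$.

\subsection{Moment estimates}

Let $0=s_0<\dots<s_n=t\le2$ with $\tau_i=s_i-s_{i-1}\le m^{-2}$, let $z_i,z_i'$ be
independent standard normal vectors in $\R^m$, and let
$\theta_i,\theta_i'\in[0,1]$ be deterministic. A \emph{Gaussian polygon} is a path
$\omega$ such that $(\omega_1,\dots,\omega_m)$ has the slopes
\[
 \tau_i^{-1/2}(\theta_iz_i+\theta_i'z_i')\qquad\text{and}\qquad
 \tau_i^{-1/2}(\theta_iz_i-\theta_i'z_i')
\]
on the two halves of $[s_{i-1},s_i]$. The choice $(\theta_i,\theta_i')=(1,0)$
interpolates a Brownian motion on the partition, and $(1,1)$ interpolates it on the
bisected partition. A \emph{perturbation} is a path
$\beta=(\beta_1,\dots,\beta_m)$ which is constant on some of the intervals and on
all the others has either the slope $\tau_i^{-1/2}z_i$ (\emph{first kind}) or the
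slopes $\pm\tau_i^{-1/2}z_i'$ (\emph{second kind}). We put $\gamma_\beta=1$ for the
first kind. For the second kind, $\gamma_\beta$ is the maximum of $\sqrt{\tau_i}$
over the intervals on which $\beta$ is not constant.

\begin{lemma}\label{lem:mom}
Let $\omega$ be a Gaussian polygon on $[0,t]$ and let $\beta$ be a perturbation.
Consider Hilbert space valued processes with
\begin{alignat*}{2}
 \diff U&=\textstyle\sum_jU^j\,\diff\omega_j,&\qquad
 \diff U^j&=\textstyle\sum_kU^{kj}\,\diff\omega_k,\\
 \diff Q^j&=\textstyle\sum_kQ^{kj}\,\diff\omega_k,&
 \diff Q^{kj}&=\textstyle\sum_lQ^{lkj}\,\diff\omega_l .
\end{alignat*}
Assume that $U_0$ is deterministic, that all these processes have norm at most
$4\norm{U_s}$ at every time $s$, and that their values at $s_i$ are measurable with
respect to $\mc F_i=\sigma(z_1,z_1',\dots,z_i,z_i')$. Then
\[
 \sup_{s\le t}\norm{U_s}_{L^4}\le Ce^{Cm^2t}\norm{U_0},\qquad
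 \biggl\lVert\sum_{j=1}^m\int_0^tQ^j\,\diff\beta_j\biggr\rVert_{L^2}
 \le Cm^3e^{Cm^2t}\gamma_\beta\norm{U_0}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
The variable $l_i=\tau_i+\sqrt{\tau_i}\sum_j(\abs{z_{ij}}+\abs{z'_{ij}})$ is
independent of $\mc F_{i-1}$. It bounds the sum of the variations of the components
of $\omega$, and of $\beta$, on $[s_{i-1},s_i]$. Since $m\sqrt{\tau_i}\le1$, Jensen's
inequality gives $\EE[l_i^ke^{16l_i}]\le C(m\sqrt{\tau_i})^k$ for $0\le k\le6$. By
Gronwall's inequality, $\norm{U_s}\le B_i:=e^{4l_i}\norm{U_{s_{i-1}}}$ on this
interval.

The increment $D_i=U_{s_i}-U_{s_{i-1}}$ has norm at most $4l_iB_i$. It differs from
$\sum_jU^j_{s_{i-1}}(\omega_j(s_i)-\omega_j(s_{i-1}))$ by at most $4l_i^2B_i$. Hence,
for $k\in\{2,4\}$,
\[
 \norm{\EE[D_i\mid\mc F_{i-1}]}\le Cm^2\tau_i\norm{U_{s_{i-1}}},\qquad
 \EE[\norm{D_i}^k\mid\mc F_{i-1}]\le Cm^2\tau_i\norm{U_{s_{i-1}}}^k .
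\]
Expanding the fourth power yields
$\EE\norm{U_{s_i}}^4\le(1+Cm^2\tau_i)\EE\norm{U_{s_{i-1}}}^4$, and the first claim
follows.

If $\beta$ is of the first kind, the integral over the $i$-th interval is the
martingale difference $\sum_jQ^j_{s_{i-1}}(\beta_j(s_i)-\beta_j(s_{i-1}))$, of norm
at most $4l_iB_i$, up to an error $4l_i^2B_i$. If $\beta$ is of the second kind,
this term vanishes and the integral equals
\[
 \sum\nolimits_{j,k}Q^{kj}_{s_{i-1}}\int_{s_{i-1}}^{s_i}
 (\omega_k(s)-\omega_k(s_{i-1}))\,\diff\beta_j(s)
\]
up to an error $4l_i^3B_i$. The part of $\omega_k$ which involves $z_i'$ contributes
nothing here, because it is a multiple of the same tent function as $\beta_j$. The
rest of $\omega_k$ is independent of $z_i'$. So the displayed term is a martingale
difference, of norm at most $4l_i^2B_i$. In both cases we add the martingale
differences by orthogonality and the errors by the triangle inequality. This gives
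the second claim.
\end{proof}

\begin{cor}\label{cor:sig}
Let $S$ be the signature of a Gaussian polygon on $[0,t]$. Then
$\EE[\abs{S_s}_1^2]\le e^{Cm^2}$ for $s\le t$, and the same holds for the Brownian
path on $[0,2]$. If $r\ge m\sqrt t$ and $\beta$ is of the second kind, then
\[
 \bigl\lVert\abs{S_t}_r\bigr\rVert_{L^2}\le C,\qquad
 \Bigl\lVert\,\bigl\lvert\textstyle\sum_j\int_0^tS_se_j\,\diff\beta_j\bigr\rvert_r
 \Bigr\rVert_{L^2}\le Cm^3\gamma_\beta/r .
\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:sig}]
Multiplication by a letter is an isometry for $\abs\cdot_1$. So
Lemma~\ref{lem:mom} applies to $U=S$ and $Q^j=Se_j$, and Fatou's lemma covers the
Brownian path. For the last two bounds we first dilate by $1/r$, which gives a
Gaussian polygon of duration at most $m^{-2}$.
\end{proof}

\subsection{Compensation of perturbations}

Let $V_0,\dots,V_m$ be smooth vector fields on $\R^d$, bounded with all derivatives.
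For $w\in\mc I$ define $Z_w$ by $Z_{e_j}=V_j$ and
$Z_{e_iw}=[V_i,Z_w]=Z_w'V_i-V_i'Z_w$. We assume that
\begin{equation}\label{eq:small}
 \norm{V_j^{(k)}}_\infty\le L^{-1}\quad(k\le2),\qquad
 \norm{Z_w}_\infty\le L^{-\ell(w)}\quad(\ell(w)\le L+2).
\end{equation}
For $x\in\R^d$ let $\Pi_x$ be the normalized bracket map with $\Pi_x(w)=Z_w(x)$ for
$\ell(w)\le L$. We call $g\in C^1(\R^d,[-1,1])$ \emph{admissible} if
$\norm{g'}_\infty\le e^{L/2}$.

\begin{lemma}\label{lem:absorb}
Assume~\eqref{eq:small}. Let $\beta$ be a perturbation such that
$\omega^\theta=\omega^0+\theta(0,\beta)$ is a Gaussian polygon on $[0,t]$ for all
$\theta\in[0,1]$. Let $S^\theta$ be its signature and let
$\diff X^\theta=\sum_iV_i(X^\theta)\,\diff\omega_i^\theta$, $X_0^\theta=x$. Let
$\mc J$ be a family of intervals of the partition on which $\beta$ is constant and
$(\theta_i,\theta_i')=(1,0)$. Let $z$ collect the corresponding $z_i$, and let
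$\mc H$ be generated by all other Gaussian variables. Let
$\Gamma_\theta=\Gamma(\Pi_x,\mc J)$ be formed with $\omega^\theta$ and put
\[
 v_\theta=\sum\nolimits_j\int_0^t\Pi_x(S_s^\theta e_j)\,\diff\beta_j(s).
\]
Let $G$ be an event which, given $\mc H$, is described by two strict polynomial
inequalities of degree at most $L^3$ in $z$. Let $\Theta_\theta\ge0$ be
$\mc H$-measurable with $\norm{v_\theta}_{\Gamma_\theta}\le\Theta_\theta$ on $G$.
Then every admissible $g$ satisfies
\[
 \bigl\lvert\EE\bigl[\1_G\bigl(g(X_t^1)-g(X_t^0)\bigr)\bigr]\bigr\rvert
 \le L^5\sup\nolimits_\theta\norm{\Theta_\theta}_{L^2}+e^{-L/4}\gamma_\beta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We fix $\theta$ and drop it from the notation. Let $J_s=\partial X_s/\partial x$ and
put, for $w\in\mc I$,
\[
 Y_s(w)=J_s^{-1}Z_w(X_s),\qquad R_s(w)=Y_s(w)-\Pi_x(S_sw).
\]
The chain rule gives $\diff Y(w)=\sum_iY(e_iw)\,\diff\omega_i$. The same equations
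hold for $\Pi_x(Sw)$ and hence for $R$. Moreover, $R_0(w)=0$ if $\ell(w)\le L$, and
$R_s(w)=Y_s(w)$ if $\ell(w)>L$. With the Frobenius norm on matrices,
\eqref{eq:small} shows that
$\sum_{L<\ell(w)\le L+2}\norm{Y_s(w)}^2\le\eta^4\norm{J_s^{-1}}^2$. Therefore
Lemma~\ref{lem:mom} applies to
\[
 U=\bigl((R(w))_{\ell(w)\le L},\ \eta^2J^{-1}\bigr),\qquad Q^j=R(e_j),\qquad
 \norm{U_0}=\eta^2\sqrt d .
\]
It also applies to $U=J$. Let $A$ and $\tilde A$ be the matrices with the columns
$\abs\Delta^{-1/2}\int_\Delta\Pi_x(S_se_j)\,\diff s$ and
$\abs\Delta^{-1/2}\int_\Delta R_s(e_j)\,\diff s$, where $\Delta\in\mc J$ and
$1\le j\le m$, and let $\tilde v=\sum_j\int_0^tR(e_j)\,\diff\beta_j$. Since
$\norm{\tilde A}^2\le\int_0^t\norm{U_s}^2\,\diff s$ and $L\ge C_0(d+m)^2$, we obtain
\begin{equation}\label{eq:rem}
 \norm{J_t}_{L^4}\le e^{L/4},\qquad\norm{\tilde A}_{L^4}\le\eta,\qquad
 \norm{\tilde v}_{L^2}\le\eta\gamma_\beta .
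\end{equation}

By variation of constants, $\partial_\theta X_t=J_t(v+\tilde v)$ and
$\partial_zX_t=J_t(A+\tilde A)$. Given $\mc H$, the entries of $A$ and $v$ are
polynomials of degree at most $L$ in $z$, and $\Gamma=\eta^2I+AA^\top$. With $u$ from
Lemma~\ref{lem:ibp},
\[
 \1_G\,\partial_\theta[g(X_t)]=\langle\nabla_z[g(X_t)],u\rangle
 +g'(X_t)J_t\bigl(\1_Gv-Au-\tilde Au+\1_G\tilde v\bigr).
\]
Lemma~\ref{lem:ibp}(ii), applied given $\mc H$, bounds the expectation of the first
term by $CdL^3\EE[\Theta]$ in absolute value. Lemma~\ref{lem:ibp}(i),
\eqref{eq:rem}, and H\"older's inequality bound that of the second by
$e^{3L/4}\eta(2\norm\Theta_{L^2}+\gamma_\beta)$. Integration over $\theta$ finishes
the proof.
\end{proof}

\section{Lower bounds for Malliavin matrices}\label{s:mall}

This section concerns bracket maps only and involves no vector fields.
Lemma~\ref{lem:coef} recovers the coefficients of a functional of the signature
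from its typical values. We use it in Subsection~\ref{ss:past} to show that the
Malliavin matrix of the past controls all brackets at most times. In
Subsection~\ref{ss:future} we deduce that the Malliavin matrix of the future
controls them at time zero.

\subsection{Coefficient bounds for functionals of the signature}

A \emph{$\rho$-block} is the Brownian path on $[0,\rho^2]$, or its interpolation on
a fixed equidistant partition. For independent copies of a $\rho$-block we denote
by $S^1,S^2,\dots$ the terminal signatures and by $\bar S^1,\bar S^2,\dots$ the time
averages of the running signatures.

\begin{lemma}\label{lem:coef}
Let $j\in\N$, let $c(a)=\sum_{\abs w=j}c_wa_w$, and let either $\Xi^k=1$ for all $k$
or $\Xi^k=\bar S^{k+1}$ for all $k$. Assume that
$\PP(\abs{c(S^1\cdots S^k\Xi^k)}\le1)\ge\frac12$ for $0\le k\le j$. Then
$\abs{c_w}\le(Cmj/\rho)^j$ for all $w$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
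By Carbery and Wright~\cite[Theorem~8]{CW}, a non-zero polynomial $q$ of degree at
most $j$ in Gaussian variables satisfies
$\PP(\abs q\le\epsilon\norm q_{L^2})\le Cj\epsilon^{1/j}$ for all $\epsilon>0$. This
extends to $L^2$-limits of such polynomials, in particular to iterated Stratonovich
integrals. Hence $\norm{c(S^1\cdots S^k\Xi^k)}_{L^2}\le(Cj)^j$ for $k\le j$.

Let $\rho\xi_i^k$ be the increment of the $i$-th component over the $k$-th block,
$1\le i\le m$, and put $\tilde e_0=e_0+\frac12\sum_{i\ge1}e_i^2$. Up to terms of
higher weight,
\[
 E_0:=\EE[S^1]-1=\rho^2\tilde e_0+\cdots,\qquad
 E_i:=\EE[\xi_i^1S^1]=\rho e_i+\cdots,\qquad\EE[\Xi^0]=1+\cdots .
\]
Let $w=e_{i_1}\cdots e_{i_n}$ have weight $j$, and let $\tilde w$ arise from $w$ by
replacing $e_0$ by $\tilde e_0$. Since $c$ ignores higher weights,
$\rho^jc(\tilde w)=c(E_{i_1}\cdots E_{i_n}\EE[\Xi^0])$. Expand the factors $E_0$ and
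use independence. The right side becomes a sum of at most $2^j$ terms
$\pm\EE[\xi\,c(S^1\cdots S^k\Xi^k)]$, where $k\le j$ and $\xi$ is a product of
independent standard normal variables. Thus $\abs{c(\tilde w)}\le(Cj/\rho)^j$.
Finally, the substitution $e_0=\tilde e_0-\frac12\sum_{i\ge1}e_i^2$ writes each word
of weight $j$ as a combination of the $\tilde w$ whose coefficients have absolute sum
at most $(1+m)^j$.
\end{proof}

\subsection{The Malliavin matrix of the past}\label{ss:past}

\begin{lemma}\label{lem:growth}
Let $\Pi$ be a bracket map, let $\Gamma$ be positive definite, let $r>0$, and assume
that $\chi(\Pi,\Gamma,r)\ge1$. Put $\rho=L^6r$. Concatenate $2L+1$ independent
copies of a $\rho$-block and dilate the result by an independent variable $\lambda$
which is uniform on $[0,1]$. Let $\mc J$ consist of the time intervals of the
dilated blocks and put $\tilde\Gamma=\Gamma+\Gamma(\Pi,\mc J)-\eta^2I$. Then
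\[
 \EE[\ln\det\tilde\Gamma]\ge\ln\det\Gamma+L^{-3}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Since $\sum_{w\in\mc I}L^{-2\abs w}<1$, some word $w=ve_i\in\mc I$ satisfies
$\norm{\Pi(w)}_\Gamma>(L^5/\rho)^{\abs w}$. Put
$y=\Gamma^{-1}\Pi(w)/\norm{\Pi(w)}_\Gamma$ and $c(a)=\langle y,\Pi(ae_i)\rangle$.
Then
\begin{equation}\label{eq:large}
 y^\top\Gamma y=1,\qquad c(v)>(L^5/\rho)^{\abs v+1}.
\end{equation}
By~\eqref{eq:Gamma}, $y^\top\tilde\Gamma y\ge1+\sum_{k=0}^{2L}q_k(\lambda)^2$, where
\[
 q_k(\lambda)=\lambda\rho\,c\bigl(\delta_\lambda(S^1\cdots S^k\bar S^{k+1})\bigr)
\]
is a polynomial of degree at most $D=2L+1$.

Suppose that $\PP(y^\top\tilde\Gamma y\ge2)<1/(8D^2)$. Then, with probability at
least $\frac12$ with respect to the blocks, all $q_k$ satisfy the hypothesis of
Lemma~\ref{lem:poly}(i). On this event, with $j=\abs v$,
\[
 \bigl\lvert c\bigl((S^1\cdots S^k\bar S^{k+1})^{(j)}\bigr)\bigr\rvert
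 \le2(2D^2)^{j+1}/\rho\qquad(0\le k\le2L).
\]
Lemma~\ref{lem:coef}, which is not needed if $j=0$, gives
$\abs{c(v)}\le2(2D^2)^{j+1}(CmL)^j\rho^{-j-1}\le(L^5/\rho)^{j+1}$. This
contradicts~\eqref{eq:large}. So $y^\top\tilde\Gamma y\ge2$ with probability at least
$1/(8D^2)$. Since always $\tilde\Gamma\ge\Gamma$, this event implies
$\det\tilde\Gamma\ge2\det\Gamma$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:most}
Let $\Pi$ be a normalized bracket map, let $S$ be the signature of the Brownian
path, and put
\[
 \Gamma_t=\eta^2I+\sum_{j=1}^m\int_0^t\Pi(S_se_j)^{\otimes2}\,\diff s,\qquad
 \Phi(t)=\EE[\ln\det\Gamma_t],\qquad\chi_t(r)=\chi(\Pi^{S_t},\Gamma_t,r).
\]
Then $\Phi$ is increasing, and for all $t\ge0$, $r\in(0,1]$
\begin{enumerate}
\item $\Phi(t)-\Phi(0)+\norm{\ln(1+\chi_t(r))}_{L^2}\le L^C\ln(2+t)$ and
\item $\int_0^1\PP(\chi_s(r)\ge1)\,\diff s\le L^Cr^2$.
\end{enumerate}
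\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:most}]
There are at most $(m+2)^L$ words of length at most $L$. Corollary~\ref{cor:sig}
and Brownian scaling therefore give
$\EE[\sum_{w\in\mc I}\norm{\Pi(S_tw)}^2]\le(2+t)^{L^2}$. Since
$\Gamma_t\ge\eta^2I$, claim (i) follows from Jensen's inequality for the concave
functions $\ln$ and $\ln^2(e+\cdot)$.

In (ii) we may assume that $\tau=(2L+1)L^{12}r^2\le1$. We condition on the path up to
time $s$ and apply Lemma~\ref{lem:growth} to $\Pi^{S_s}$ and $\Gamma_s$ with Brownian
blocks. Given $\lambda$, the dilated path is Brownian and has duration at most
$\tau$. Hence $\PP(\chi_s(r)\ge1)\le L^3(\Phi(s+\tau)-\Phi(s))$. The integral of the
right side over $[0,1]$ is at most $L^3\tau(\Phi(2)-\Phi(0))$.
\end{proof}

\subsection{The Malliavin matrix of the future}\label{ss:future}

\begin{prop}\label{prop:future}
Let $\Pi$ be a normalized bracket map and let $r\in(0,1]$. Then there exists
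$t\in(0,1]$ such that the following holds for all sufficiently fine equidistant
partitions $\mc J$ of $[0,t]$. Consider the interpolation of the Brownian path on
$\mc J$ and the vector $z$ of its normalized increments. There is an event $G$,
described by two strict polynomial inequalities of degree at most $L^3$ in $z$, such
that
\begin{enumerate}
\item $\PP(G^c)\le L^Cr^{1/6}$ and
\item on $G$, every signature $a$ with $\abs{a-1}_r\le\frac12$ satisfies
$\chi\bigl(\Pi^a,\Gamma(\Pi^a,\mc J),r\bigr)\le4$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:future}]
Put $\varrho=r^{1/3}$. We may assume that $\varrho$ is smaller than a fixed negative
power of $L$, since otherwise we can take $G=\emptyset$. We use the notation of
Lemma~\ref{lem:most}, and $\lambda$ denotes an independent Cauchy variable as in
Lemma~\ref{lem:poly}(ii).

\emph{Step 1: choice of $t$.} We have $\PP(\lambda^2\notin[\varrho^4,1])\le2\varrho$,
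and on $[\varrho^4,1]$ the density of $\lambda^2$ is at most $\varrho^{-3}$. By
Lemma~\ref{lem:most}(ii), $\PP(\chi_{\lambda^2}(\varrho^2)\ge1)\le L^C\varrho$.
Outside this event $\chi_{\lambda^2}(r)\le\varrho^2$. Lemma~\ref{lem:most}(i) and the
Cauchy--Schwarz inequality thus give
\begin{equation}\label{eq:g1}
 \EE[\ln(1+\chi_{\lambda^2}(r))]\le L^C\varrho^{1/2}.
\end{equation}
As $\Phi$ is increasing,
$\int_0^1\EE[\Phi(t+\lambda^2)-\Phi(t)]\,\diff t\le
L^C\EE[\min\{1,\lambda^2\}\ln(3+\lambda^2)]\le L^C\varrho$. We fix $t\in(0,1]$ with
\begin{equation}\label{eq:g2}
 \EE[\Phi(t+\lambda^2)]-\Phi(t)\le L^C\varrho .
\end{equation}

\emph{Step 2: two determinants.} For a signature $a$ put
\begin{gather*}
 \Gamma(a)=\eta^2I+\sum_{j=1}^m\int_0^t\Pi(aS_se_j)^{\otimes2}\,\diff s,\qquad
 H(a)=\sum_{w\in\mc I}r^{2\abs w}\Pi(aw)^{\otimes2},\\
 \mc D(a)=\det\Gamma(a),\qquad\mc D'(a)=\det(\Gamma(a)+H(a))\ge\mc D(a)>0 .
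\end{gather*}
With $D=4dL$, the shuffle identity gives
\[
 \mc D(a)=\sum_{\abs w\le D}c_wa_w,\qquad\mc D'(a)=\sum_{\abs w\le D}c'_wa_w .
\]
Here $c_w,c_w'$ are fixed polynomials of degree at most $d$ in the integrals
$\int_0^t(S_s)_v(S_s)_{v'}\,\diff s$ with $\ell(v),\ell(v')\le L$. Note that
$c_\emptyset=\mc D(1)=\det\Gamma_t$ and $c'_\emptyset=\mc D'(1)$.

Let $S^0$ be the terminal signature of a further independent Brownian path on
$[0,1]$. Dilate this path by $\lambda$ and append the path with signature $S$. Given
$\lambda$, the result is Brownian. If the quantities of Lemma~\ref{lem:most} are
formed with this concatenation, then $\Gamma(\delta_\lambda S^0)\le\Gamma_{t+\lambda^2}$
and $\tr(\Gamma_{t+\lambda^2}^{-1}H(\delta_\lambda S^0))\le\chi_{\lambda^2}(r)$. Hence
\[
 \ln\mc D'(\delta_\lambda S^0)\le\ln\det\Gamma_{t+\lambda^2}
 +d\ln(1+\chi_{\lambda^2}(r)).
\]
By \eqref{eq:g1} and~\eqref{eq:g2}, the random variable
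\[
 \mc E=\EE\bigl[\ln\mc D'(\delta_\lambda S^0)\mid S,S^0\bigr]-\ln c_\emptyset
\]
therefore satisfies $\EE[\mc E]\le L^C\varrho^{1/2}$.

\emph{Step 3: bounds for the coefficients.} Both $\mc D(\delta_\lambda S^0)$ and
$\mc D'(\delta_\lambda S^0)$ are positive polynomials in $\lambda$ of degree at most
$D$. Lemma~\ref{lem:poly}(ii) shows that $\mc E\ge\ln(c'_\emptyset/c_\emptyset)\ge0$.
If $\mc E<\frac13$, then $c'_\emptyset<2c_\emptyset$, and the second part of that
statement applies to both polynomials. It yields
\[
 \Bigl\lvert\sum\nolimits_{\abs w=j}c_wS^0_w\Bigr\rvert+
 \Bigl\lvert\sum\nolimits_{\abs w=j}c'_wS^0_w\Bigr\rvert\le3(D/\varrho)^jc_\emptyset
 \qquad(1\le j\le D).
\]
Since $\mc E\ge0$, we have $\PP(\mc E<\frac13\mid S)\ge\frac12$ outside an event of
probability $L^C\varrho^{1/2}$. For such $S$ we apply Lemma~\ref{lem:coef} with
Brownian blocks, $\rho^2=1/D$, and $\Xi^k=1$. Its hypothesis follows from the last
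display, because $S^1\cdots S^k$ has the law of $\delta_{\sqrt{k/D}}S^0$. We obtain
$\abs{c_w}+\abs{c'_w}\le(L^C/\varrho)^{\abs w}c_\emptyset$ for $w\ne\emptyset$. As
$r=\varrho^3$ and $\varrho$ is small, the inequalities
\begin{equation}\label{eq:G}
 c'_\emptyset<2c_\emptyset,\qquad
 \sum\nolimits_{w\ne\emptyset}r^{2\abs w}\bigl(c_w^2+(c'_w)^2\bigr)<c_\emptyset^2
\end{equation}
hold with probability at least $1-L^Cr^{1/6}$.

\emph{Step 4: discretization.} Replace $\Gamma(a)$ by $\Gamma(\Pi^a,\mc J)$ in the
definitions of Step~2, and let $G$ be the event~\eqref{eq:G} for the new coefficients
$c_w,c'_w$. These are polynomials of degree at most $2dL$ in $z$, and they converge
in probability to the old ones as the mesh tends to zero. The
inequalities~\eqref{eq:G} are strict, so (i) holds for fine $\mc J$. On $G$ and for
$\abs{a-1}_r\le\frac12$, the Cauchy--Schwarz inequality gives
$\mc D(a)\ge\frac12c_\emptyset$ and $\mc D'(a)\le\frac52c_\emptyset$. Hence
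\[
 \chi\bigl(\Pi^a,\Gamma(\Pi^a,\mc J),r\bigr)
 =\tr\bigl(\Gamma(\Pi^a,\mc J)^{-1}H(a)\bigr)\le\frac{\mc D'(a)}{\mc D(a)}-1\le4 .
 \qedhere
\]
\end{proof}

\section{Regularity in the initial value and one-step errors}\label{s:reg}

We now combine Lemma~\ref{lem:absorb} with Section~\ref{s:mall}.
Proposition~\ref{prop:holder} gives a modest bound for the error of one step from
an arbitrary initial value. Proposition~\ref{prop:good} gives a much better bound on
the event that the past controls all brackets. We assume~\eqref{eq:small} and denote
by $(P_t)_{t\ge0}$ the transition semigroup of
\begin{equation}\label{eq:strat}
 \diff X=V_0(X)\,\diff t+\sum\nolimits_{j=1}^mV_j(X)\circ\diff W_j .
\end{equation}
The \emph{Wong--Zakai approximation} $\widehat X$ on a partition solves this equation
with $W$ replaced by its linear interpolation.

\subsection{A H\"older estimate at every initial value}

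\begin{prop}\label{prop:holder}
Let $f$ be such that $P_sf$ is admissible for all $s\in[0,1]$. Let $x\in\R^d$,
$h\in(0,m^{-2}]$, $N\in\N$. Let $\widehat X$ start at $x$ and use $N$ equal pieces on
$[0,h]$, and let $e^{hV_0}$ denote the flow of $V_0$. Then
\[
 \bigl\lvert\EE[P_1f(\widehat X_h)]-P_1f(e^{hV_0}x)\bigr\rvert+
 \bigl\lvert\EE[P_1f(\widehat X_h)]-P_{1+h}f(x)\bigr\rvert
 \le L^Ch^{1/14}+3e^{-L/4}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Put $r=h^{3/7}$. We may assume that $m\sqrt h\le r/2$, as the claim is trivial
otherwise. Take $t$, $\mc J$, and $G$ from Proposition~\ref{prop:future} for $\Pi_x$,
and shift $\mc J$ to $[h,h+t]$. Let $\omega^\theta$ be the Gaussian polygon on
$[0,h+t]$ with parameters $(\theta,0)$ on the first $N$ pieces and $(1,0)$ on $\mc J$.
The corresponding perturbation is of the first kind.

Let $a_\theta=S^\theta_h$, and let $n(w)$ be the number of letters of $w$ other than
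$e_0$. Then $(a_\theta)_w=\theta^{n(w)}(a_1)_w$. In Lemma~\ref{lem:absorb} we have
$v_\theta=\Pi_x(b_\theta)$ with $b_\theta=\sum_{w\in\mc I}\theta^{n(w)-1}(a_1)_ww$,
and $\Gamma_\theta$ is the matrix in Proposition~\ref{prop:future}(ii) for
$a=a_\theta$. Put $\Theta=4[a_1-1]_r$, so that $[a_\theta-1]_r$ and $[b_\theta]_r$ are
at most $\Theta/4$. By \eqref{eq:norms} and Corollary~\ref{cor:sig},
\[
 \norm\Theta_{L^2}\le Cm\sqrt h/r=Cmh^{1/14}.
\]
On $G'=G\cap\{\Theta\le2\}$ the geometric series gives $[a_\theta^{-1}]_r\le2$. Hence,
by \eqref{eq:norms}, \eqref{eq:chi}, and Proposition~\ref{prop:future}(ii),
\[
 \norm{v_\theta}_{\Gamma_\theta}
 =\norm{\Pi_x^{a_\theta}(a_\theta^{-1}b_\theta)}_{\Gamma_\theta}
 \le2\abs{a_\theta^{-1}b_\theta}_r\le\Theta\qquad\text{on }G'.
\]
The complement of $G'$ has probability at most $L^Ch^{1/14}$. So
Lemma~\ref{lem:absorb} with $g=P_{1-t}f$ shows that
\[
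 \bigl\lvert\EE[g(X^1_{h+t})]-\EE[g(X^0_{h+t})]\bigr\rvert\le L^Ch^{1/14}+e^{-L/4}.
\]
We let the mesh of $\mc J$ tend to zero and obtain this bound for the first term in
the claim. It does not depend on $N$. Letting $N\to\infty$ we obtain the same bound
for $\abs{P_{1+h}f(x)-P_1f(e^{hV_0}x)}$, and the triangle inequality covers the second
term.
\end{proof}

\subsection{One-step errors which are compensated by the past}

\begin{prop}\label{prop:good}
Let $t\in[0,1]$, $h\in(0,m^{-2}]$, $r\ge m\sqrt h$, $N\in\N$, and let $\mc J$ be a
partition of $[0,t]$ with mesh at most $m^{-2}$ (empty if $t=0$). Let $\widehat X$
start at $x$ and use $\mc J$, followed by $N$ equal pieces on $[t,t+h]$. Let $S$ be
the signature of its driving path and put
$G=\{\chi(\Pi_x^{S_t},\Gamma(\Pi_x,\mc J),r)<1\}$. Then every admissible $g$ satisfies
\[
 \bigl\lvert\EE\bigl[\1_G\bigl(g(\widehat X_{t+h})-P_hg(\widehat X_t)\bigr)\bigr]
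 \bigr\rvert\le L^CN^{-1/2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $F_n$ be the approximation at time $t+h$ with $2^nN$ pieces on $[t,t+h]$. The
passage from $F_n$ to $F_{n+1}$ is a perturbation $\beta$ of the second kind with
$\gamma_\beta=(h/(2^nN))^{1/2}$. In Lemma~\ref{lem:absorb} we have
\[
 \Gamma_\theta=\Gamma(\Pi_x,\mc J),\qquad v_\theta=\Pi_x^{S_t}(b_\theta),\qquad
 b_\theta=\sum\nolimits_j\int_t^{t+h}S_t^{-1}S^\theta_se_j\,\diff\beta_j(s).
\]
The series $b_\theta$ depends only on the increments after time $t$. By
\eqref{eq:chi} we may take $\Theta_\theta=\abs{b_\theta}_r$, and
Corollary~\ref{cor:sig} gives $\norm{\Theta_\theta}_{L^2}\le Cm^2(2^nN)^{-1/2}$. After
multiplication by $\det\Gamma(\Pi_x,\mc J)$, the condition defining $G$ is a polynomial
inequality of degree at most $2dL$. Lemma~\ref{lem:absorb} thus yields
$\abs{\EE[\1_G(g(F_{n+1})-g(F_n))]}\le L^C(2^nN)^{-1/2}$. We sum over $n\ge0$ and use the
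Wong--Zakai theorem.
\end{proof}

\section{Complexity of ODEs with Gevrey coefficients}\label{s:gev}

Lemma~\ref{lem:gev} will give~\eqref{eq:small} after a change of the time unit, and
Lemma~\ref{lem:solver} will solve the Wong--Zakai ODE. Both use standard arguments
(cf.~\cite{KMRZ,PG}). Proposition~\ref{prop:lower} shows that polynomial cost is lost
beyond the Gevrey classes. From now on $C$ may depend on $\alpha\ge1$. For $M\ge1$ let
$\mc G^\alpha(M)$ be the set of smooth functions on $\R^d$ with
$\norm{F^{(k)}}_\infty\le M^{k+1}(k!)^\alpha$ for all $k\in\N_0$.

\subsection{Upper bounds for Gevrey coefficients}

\begin{lemma}\label{lem:gev}
Let $F_1,\dots,F_n\in\mc G^\alpha(M)$ be vector fields. Then
$[F_1,[F_2,\dots,[F_{n-1},F_n]\dots]]$ and
$(F_1\cdot\nabla)\cdots(F_{n-1}\cdot\nabla)F_n$ are bounded by $(8M^2n^{\alpha+1})^n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gev}]
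Put $\rho=(2Mn^\alpha)^{-1}$ and $\mc N_k(F)=\sum_{i\le k}\norm{F^{(i)}}_\infty\rho^i/i!$.
Then $\mc N_n(F_i)\le2M$. The Leibniz rule gives
$\mc N_{k-1}(F'H)\le(n/\rho)\mc N_k(F)\mc N_k(H)$ for $1\le k\le n$. So each of the
$n-1$ brackets or derivatives lowers the index by one and costs at most the factor
$4Mn/\rho=8M^2n^{\alpha+1}$.
\end{proof}

\begin{lemma}\label{lem:solver}
Let $F\in\mc G^\alpha(M)$ be a vector field and let $n\in\N$. Then the time-one map of
$y'=F(y)$ can be evaluated with error at most $2^{-n}$ by means of $(d+M+n)^C$
operations and evaluations of $F$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Put $\Lambda=8M^2(n+1)^{\alpha+1}$ and $\tau=1/\lceil4\Lambda^2\rceil$. Let $\mc P$ be
the interpolation at $n$ Chebyshev nodes in $[0,\tau]$. Its norm with respect to the
supremum norm is at most $n$. Hence
$\mc Ty=y_0+\int_0^\cdot\mc P(F\circ y)$ is a contraction with constant
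$\tau nM^2\le\frac12$. For the exact solution with initial value $y_0$,
Lemma~\ref{lem:gev} bounds the $n$-th derivative of $F\circ y$ by $\Lambda^{n+1}$, so
that $\norm{\mc Ty-y}_\infty\le\tau^{n+1}\Lambda^{n+1}\le\tau2^{-n}$. Therefore $n$
iterations of $\mc T$, started at the constant $y_0$, have error at most
$\tau(M+2)2^{-n}$. After $1/\tau$ such steps the error is at most $e^{M^2}(M+2)2^{-n}$.
It remains to replace $n$ by $n+\lceil CM^2\rceil$.
\end{proof}

\subsection{Lower bounds beyond the Gevrey classes}

\begin{prop}\label{prop:lower}
Let $B_k\ge2$, $k\in\N_0$, satisfy $B_k/(k!)^q\to\infty$ for every $q\in\N$, and put
$f(y)=\min\{1,\abs{y_2}\}$ on $\R^2$. Consider a randomized algorithm which, given $T$,
evaluates $\mu$ and its derivatives at no more than $n(T)$ points and returns $\mc X$.
Assume that $\abs{\EE[f(\mc X)]-f(y(T))}\le\frac13$ whenever $y'=\mu(y)$, $y(0)=0$, and
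$\norm{\mu^{(k)}}_\infty\le B_k$ for all $k$. Then $n(T)/T^q\to\infty$ as $T\to\infty$
for every $q\in\N$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a non-zero function $\psi\ge0$ with support in $(0,1)$ and
$\norm{\psi^{(k)}}_\infty\le A^k(k!)^2$ for some $A\ge1$ and all $k$. For $q,n\in\N$ put
$b=b_q\exp(-q(An)^{1/q})$ with $b_q\in(0,\frac14]$, and let
\[
 \mu_*(y)=(1,\sin y_2),\qquad\mu_i(y)=\bigl(1,\sin y_2+b\,\psi(ny_1-i)\bigr)
 \quad(0\le i<n).
\]
Since $(An)^k\le(k!)^q\exp(q(An)^{1/q})$, all these fields obey the bounds $B_k$ if
$b_q$ is small enough, independently of $n$. For $\mu_*$ we have $y_2=0$. For $\mu_i$ we
have $bn^{-1}\int\psi\le y_2(1)<\pi$, and $y_2'=\sin y_2$ after time $1$. Hence
$f(y(T))=1$ as soon as $T\ge C_qn^{1/q}$, with $C_q$ independent of $n$.

Suppose that $n(T)\le n/10$ for such a $T$. Then there is an $i$ such that the algorithm,
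run on $\mu_*$, evaluates in the support of $\mu_i-\mu_*$ with probability at most
$\frac1{10}$. The values of $\EE[f(\mc X)]$ for $\mu_*$ and $\mu_i$ then differ by at
most $\frac1{10}$, which contradicts the assumed accuracy. Thus
$n(T)>\lfloor(T/C_q)^q\rfloor/10$ for large $T$, and $q$ was arbitrary.
\end{proof}

\section{Weak approximation of SDEs in polynomial time}\label{s:main}

Theorem~\ref{thm:main} below is an error bound without exponential factors for bounded
coefficients. Its proof counts the exceptional steps by Lemma~\ref{lem:growth}, treats
them by Proposition~\ref{prop:holder}, and treats all other steps by
Proposition~\ref{prop:good}. In Subsection~\ref{ss:final} we deduce
Theorem~\ref{thm:intro}.

\subsection{Wong--Zakai approximations for SDEs with bounded coefficients}\label{ss:main}

\begin{theorem}\label{thm:main}
Let $d,m\in\N$, $\alpha,M,T\in[1,\infty)$, $\eps\in(0,1]$, and $K=d+m+M+T+\eps^{-1}$. Then
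there is a random partition of $[0,T]$, independent of $W$, with the following properties,
where $C$ depends only on $\alpha$.
\begin{enumerate}
\item The partition has at most $K^C$ points and can be sampled with $K^C$ operations.
\item For all vector fields $V_0,\dots,V_m\in\mc G^\alpha(M)$, all initial values, and all
$f\colon\R^d\to[-1,1]$ with Lipschitz constant at most $1$, the solution $X$
of~\eqref{eq:strat} and its Wong--Zakai approximation on this partition satisfy
$\abs{\EE[f(\widehat X_T)]-\EE[f(X_T)]}\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By mollification we may assume that $f$ is smooth. Let $L=\lceil C_1K^8\rceil$, where
$C_1$ is sufficiently large in terms of $\alpha$.

\emph{Step 1: change of the time unit.} The It\^o form of~\eqref{eq:strat} has a drift with
Lipschitz constant $CmM^4$ and diffusion fields with Lipschitz constant $M^2$. By Gronwall's
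inequality, $\norm{(P_tf)'}_\infty\le\exp(CmM^4t)\le e^{L/2}$ for $t\le T+1$. Now put
$\delta=L^{-\alpha-4}$ and replace $V_0$, $V_j$ ($j\ge1$), and $T$ by $\delta^2V_0$,
$\delta V_j$, and $T'=T/\delta^2\le L^C$. This only rescales time, for the solution and for
its Wong--Zakai approximations. By Lemma~\ref{lem:gev} the new fields
satisfy~\eqref{eq:small}, and for the new semigroup $P_tf$ is admissible for all
$t\le T'+1$.

\emph{Step 2: the partition.} Put $n_1=(2L+1)L^{14}$. Let $n_0\ge n_1$ and $N$ be integers
which we choose later, and put $h=1/n_0$ and $r=L\sqrt h$. Let $\lambda_{-1}=1$. For each
$k\ge0$, independently, $\lambda_k$ is with probability $1/n_1$ a fresh uniform variable on
$[0,1]$, and otherwise equals $\lambda_{k-1}$. Put $t_0=0$ and $t_{k+1}=t_k+\lambda_k^2h$.
We call $[t_k,t_{k+1}]$ \emph{step} $k$ and divide it into $N$ equal pieces. Let $\widehat X$
be the approximation on this infinite partition, and let $\mc F_k$ be generated by the
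partition and the driving path up to time $t_k$. The variable
$\nu=\max\{k\colon t_k\le T'\}$ is such that $\nu+1$ is a stopping time. Since
$\EE[t_{k+1}-t_k\mid\mc F_k]\ge h/(3n_1)$, optional stopping gives
\begin{equation}\label{eq:nu}
 \EE[\nu]\le\bar\nu:=3n_0n_1(T'+1)\le L^Cn_0 .
\end{equation}

\emph{Step 3: there are few bad steps.} We group the steps into \emph{epochs} of $n_0$
consecutive steps. An epoch has duration at most $1$. Consider an epoch with first step
$k_0$. Let $\Pi=\Pi_y$ with $y=\widehat X_{t_{k_0}}$, and let $S$ be the signature of the
driving path from time $t_{k_0}$ on. For $k\ge k_0$ let $\Gamma_k$ be the
matrix~\eqref{eq:Gamma} formed with all pieces in $[t_{k_0},t_k]$. A step $k$ of the epoch is
\emph{bad} if
\[
 \chi(\Pi^{S_{t_k}},\Gamma_k,r)\ge1 .
\]
This event belongs to $\mc F_k$. Given $\mc F_k$, there is probability at least $1/(3n_1)$
that $\lambda_k$ is fresh and that the next $n_1-1$ variables are not. In this case steps
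$k,\dots,k+n_1-1$ form $2L+1$ blocks of $L^{14}$ steps each, which are $\rho$-blocks with
$\rho=L^7\sqrt h=L^6r$, dilated by the uniform variable $\lambda_k$. Subdivision increases the
Malliavin matrix, so Lemma~\ref{lem:growth} yields
\[
 \1_{\{k\text{ is bad}\}}\le3n_1L^3\,
 \EE[\ln\det\Gamma_{k+n_1}-\ln\det\Gamma_k\mid\mc F_k].
\]
We sum over the epoch. Given $\mc F_{k_0}$, its expected number of bad steps is at most
\[
 3n_1^2L^3\,\EE[\ln\det\Gamma_{k_0+n_0+n_1}-\ln\det(\eta^2I)\mid\mc F_{k_0}]\le L^C .
\]
The last bound follows from Corollary~\ref{cor:sig} and Jensen's inequality, because
$t_{k_0+n_0+n_1}-t_{k_0}\le2$. The event $\{t_{k_0}\le T'\}$ belongs to $\mc F_{k_0}$, and by
\eqref{eq:nu} the expected number of epochs for which it occurs is at most $L^C$. Hence
\begin{equation}\label{eq:bad}
 \EE\bigl[\#\{k<\nu\colon k\text{ is bad}\}\bigr]\le L^C ,
\end{equation}
uniformly in $n_0$ and $N$.

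\emph{Step 4: telescoping.} Let $\EE'$ and $\PP'$ denote conditioning on the whole partition,
and put $g_k=P_{T'+1-t_k}f$ for $k\le\nu$. With $x$ denoting the initial value,
\[
 \EE'[g_\nu(\widehat X_{t_\nu})]-g_0(x)=\sum_{k<\nu}
 \EE'\bigl[g_{k+1}(\widehat X_{t_{k+1}})-P_{t_{k+1}-t_k}g_{k+1}(\widehat X_{t_k})\bigr].
\]
We split the $k$-th term according to whether $k$ is bad. On the event that it is not, we
condition on the path before the epoch and use Proposition~\ref{prop:good}. On the event that
it is, we condition on the path up to time $t_k$ and use Proposition~\ref{prop:holder}, which
applies because $g_{k+1}=P_1P_{T'-t_{k+1}}f$. So the $k$-th term has absolute value at most
\[
 L^CN^{-1/2}+\bigl(L^Ch^{1/14}+3e^{-L/4}\bigr)\PP'(k\text{ is bad}).
\]
Now keep the partition up to $t_\nu$ and add the single piece $[t_\nu,T']$. By
\eqref{eq:small}, this piece moves $\widehat X$ by at most $Cm/L$ on average, and
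$\norm{P_tf-f}_\infty\le Cm/L$ for $t\le2$. Together with \eqref{eq:nu} and~\eqref{eq:bad} this
gives, for the resulting partition of $[0,T']$,
\[
 \EE\bigl[\abs{\EE'[f(\widehat X_{T'})]-P_{T'}f(x)}\bigr]
 \le L^C\bigl(n_0N^{-1/2}+n_0^{-1/14}+e^{-L/4}\bigr)+Cm/L .
\]
We choose first $n_0$ and then $N$ as sufficiently large fixed powers of $L$. If $C_1$ is
large, the right side is then at most $\eps/2$. Finally, on the event $\{\nu>4\bar\nu/\eps\}$ we
use the trivial partition instead. This event has probability at most $\eps/4$, so the error
grows by at most $\eps/2$. This proves (i) and (ii).
\end{proof}

\subsection{SDEs with polynomially growing derivatives}\label{ss:final}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Put $K=d+m+M+T+\eps^{-1}$. In this proof $C$ depends on $\alpha,\kappa,p$. We may assume that
$\alpha\ge2$, and it suffices to reach the accuracy $6\eps$.

Let $\psi(u)=e^{-1/u}\1_{\{u>0\}}$ and $\zeta(u)=\psi(4-u)/(\psi(4-u)+\psi(u-1))$. The
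function $\zeta$ is of Gevrey order $2$, equals $1$ for $u\le1$, and vanishes for $u\ge4$. Put
$\mc R=(M/\eps)^{1/p}$ and $\zeta_{\mc R}(y)=\zeta(\norm y^2/\mc R^2)$. On every line,
$\zeta_{\mc R}$ is the composition of $\zeta$ with a quadratic polynomial whose derivatives are
at most $4$ on the support of $\zeta_{\mc R}$. By polarization,
$\zeta_{\mc R}\in\mc G^2(C)$ in every dimension. We multiply $\mu$ and all $\sigma_j$ by
$\zeta_{\mc R}$. The solution of the new SDE coincides with $X$ outside the event
$\{\sup_{t\le T}\norm{X(t)}\ge\mc R\}$, which has probability at most $\eps$. Its Stratonovich
fields are
\[
 V_j=\zeta_{\mc R}\sigma_j\quad(j\ge1),\qquad
 V_0=\zeta_{\mc R}\mu-\tfrac12\sum\nolimits_{j\ge1}V_j'V_j .
\]
They can be evaluated with $K^C$ operations. By \eqref{eq:growth} and the Leibniz rule they
belong to $\mc G^\alpha(K^C)$.

The algorithm samples the partition of Theorem~\ref{thm:main} for these fields, with at most
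$n=K^C$ intervals, and the at most $mn$ normalized Brownian increments. If one of these exceeds
$mn/\eps$ in absolute value, which has probability at most $\eps$, it returns $x$. Otherwise
$\widehat X_T$ is the image of $x$ under a composition of at most $n$ time-one maps of vector
fields in $\mc G^\alpha(K^C)$. Each of these maps has Lipschitz constant at most $\exp(K^C)$.
By Lemma~\ref{lem:solver} we can therefore compute $\widehat X_T$ with error at most $\eps$ in
$K^C$ operations, and the algorithm returns this value. The cutoff and the large increments
contribute at most $2\eps$ each to the weak error, and Theorem~\ref{thm:main} and the ODE solver
contribute at most $\eps$ each.
\end{proof}

\end{document}
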